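\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\epsbar}{\overline{\epsilon}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\expl}{\mathrm{expl}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Fil}{Fil}
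\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Serre weights as the prime varies]{Serre weights and wild ramification as the prime varies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois representations, Serre weights, companion forms, Fontaine--Laffaille modules}
\subjclass[2020]{11F80, 11G05, 14F30}

\begin{abstract}
Let $\cE$ be a non-isotrivial elliptic curve over $\Q(s)$, and let $E_N$ be its fibre at $s=2\cos(2\pi/N)$, with $N$ a large prime. We determine the Serre weights of $E_N[p]$ for all primes $p$ outside a set of upper density $O(N^{-1/15})$: at every place above $p$ the representation is wildly ramified, and its only weights are the trivial and Steinberg weights. We also exhibit compatible systems of every even dimension whose reductions are maximally non-split above $p$ for a proportion of primes arbitrarily close to $1$. Both results follow from a theorem saying that, for most $p$, the Fontaine--Laffaille matrices of a family at the roots of unity of a fixed large order do not concentrate on any hypersurface of small degree.
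\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve without complex multiplication over a totally real field $K$, and let $\rhobar_{E,p}$ be the representation of $G_K$ on $E[p]$. If $p\ge5$ is unramified in $K$ and $v\mid p$ is a place of good ordinary reduction, then
$$\rhobar_{E,p}|_{I_v}\simeq\begin{pmatrix}\epsbar&*\\0&1\end{pmatrix}.$$
The weight part of Serre's conjecture, formulated in this setting in \cite{BDJ} and proved in \cite{GLS,GK}, describes the weights in which $\rhobar_{E,p}$ is modular in terms of the extension class $*$. Diamond and Savitt \cite{DS} determined which sets of weights arise as such a class varies. In the case at hand there are two possibilities (see Proposition~\ref{prop:weights}). If $*\ne0$, so that $\rhobar_{E,p}$ is wildly ramified at $v$, there are two weights at $v$. If $*=0$ there are $2^f+1$, where $f$ is the residue degree. For $K=\Q$ the additional weight is that of a companion form \cite{Gross}.

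This theory does not say which possibility occurs when $E$ is fixed and $p$ varies. The class $*$ vanishes exactly when the Serre--Tate parameter of $E$ at $v$ is congruent to $1$ modulo $p^2$. This is an analogue of the Wieferich congruence $2^{p-1}\equiv1\pmod{p^2}$, and one expects it to be very rare. The closest earlier results known to us are these:
\begin{itemize}
\item The $p$-adic Tate module of $E$ is non-split at $v$ \cite[IV, A.2.4]{SerreAb}. This gives no information modulo $p$.
\item David and Weston \cite{DW} bound the number of primes with $*=0$ and $a_p(E)=\pm1$, on average over a box of curves over $\Q$ that grows with the range of $p$.
\item For the Wieferich congruence itself, the recent preprints \cite{W1,W2} show that it fails for infinitely many primes, and for more than a third of them.
\end{itemize}

In this paper we answer the question for all but an arbitrarily small proportion of primes, for explicit individual curves in every non-isotrivial family over $\Q(s)$. Write $W^v_{\mathrm{mod}}(\rhobar)$ for the set of Serre weights at $v$ in which $\rhobar$ is modular, as in \cite[Def.~4.2]{DS}, and $\zeta_N$ for a primitive $N$th root of unity. Our main result in dimension two is as follows.

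\begin{ithm}\label{ithm:elliptic}
Let $\cE$ be a non-isotrivial elliptic curve over $\Q(s)$. For a sufficiently large prime $N$, let $E_N$ be its fibre at $s=\zeta_N+\zeta_N^{-1}$, a curve over $\Q(\zeta_N)^+$. Then for all primes $p$ outside a set of upper density $O_{\cE}(N^{-1/15})$, and for \emph{every} place $v\mid p$, the curve $E_N$ is ordinary at $v$, the representation $\rhobar_{E_N,p}$ is wildly ramified at $v$, and
$$W^v_{\mathrm{mod}}(\rhobar_{E_N,p})=\{\mathbf 1,\St\}.$$
\end{ithm}

For example, if $N$ is large enough, then the Hilbert newform attached to
$$y^2=x(x-1)\bigl(x-2\cos(2\pi/N)\bigr)$$
has no companion weight at any place above $p$, for at least $99\%$ of all primes $p$. Density always means natural density of rational primes.

The method is not limited to dimension two. Let $n=2g$, and let $\rhobar_{N,p}$ be the $n$-dimensional representation of $G_{\Q(\zeta_N)}$ on the part of the middle cohomology, with $\F_p$-coefficients, of the Dwork hypersurface
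$$x_0^{n+1}+\dots+x_n^{n+1}=(n+1)\zeta_N\,x_0\cdots x_n$$
that is fixed by $\{(\xi_i)\in\mu_{n+1}^{n+1}:\prod\xi_i=1\}$. Call a representation \emph{maximally non-split} if it has a unique composition series.

\begin{ithm}\label{ithm:dwork}
Let $N$ be a sufficiently large prime. For all $p$ outside a set of upper density $O_g(N^{-1/(4g^2+2g+9)})$, and every $v\mid p$, the representation $\rhobar_{N,p}|_{I_v}$ is maximally non-split, with successive factors $1,\epsbar^{-1},\dots,\epsbar^{1-n}$.
\end{ithm}

Both theorems come from a statement about any family over the $t$-line whose monodromy is Zariski dense in $\Sp_{2g}$. Dividing the crystalline Frobenius by the powers of $p$ prescribed by the Hodge filtration, and reducing modulo $p$, gives a matrix $\Phi_p(t)\in\Sp_{2g}(\F_p(t))$. Its value at a root of unity describes the local mod $p$ Galois representation of the corresponding fibre.

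\begin{ithm}\label{ithm:general}
For each prime $p$ choose a hypersurface $Z_p\subset\Sp_{2g,\Fpbar}$ defined by an equation of degree at most $k$. Let $b_p$ be the number of primitive $N$th roots of unity $\zeta\in\Fpbar$ with $\Phi_p(\zeta)\in Z_p$. Then for every sufficiently large integer $N$,
$$\limsup_{x\to\infty}\frac1x\sum_{p\le x}\frac{b_p}{\varphi(N)}\log p\ \le\ C\,k\,\varphi(N)^{-1/(2g^2+g+4)},$$
where $C$ depends only on the family and the basis used to define $\Phi_p$.
\end{ithm}

Thus every closed condition of bounded degree on the Fontaine--Laffaille matrix is rare, even if the condition changes with $p$. This may be compared with Rosen's conjectures \cite{Rosen} on relations among crystalline Frobenius matrices for varying $p$.

Here is an outline of the argument. In Section~\ref{sec:frob} we show that $\Phi_p$ has degree $O(p)$. We also show that its expansion at $\zeta$ can be written, up to order $p$, in terms of $\Phi_p(\zeta)$ and two power series $Y_\zeta$, $\Lambda_\zeta$ that do not depend on $p$: a solution of the Picard--Fuchs equation, and a logarithm. Consequently the conditions $\Phi_p(\zeta)\in Z_p$ give a \emph{single} polynomial relation modulo $p$ between $t$, $Y_\zeta$ and $\Lambda_\zeta$. This relation has degree $O(p)$ in $t$, and holds to order $p$ at $b_p$ points. In Section~\ref{sec:det} we form a nonzero interpolation determinant from the first $n$ Taylor coefficients of monomials in these series, at all primitive $N$th roots of unity. Each such relation with $p>n$ makes the determinant divisible by a large power of $p$. The range of usable primes grows linearly with $\varphi(N)$, whereas the archimedean cost per row grows logarithmically. Section~\ref{sec:weights} passes from matrices to Galois representations and weights, and the theorems are proved in Section~\ref{sec:main}.

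The tools are classical. Interpolation determinants are due to Laurent \cite{Laurent}, and our estimates are of the kind used for $G$-functions \cite{Andre}. Accumulating divisibility over many primes underlies the algebraicity criteria of \cite{CC,Bost}, and determinants are also used in \cite{W2}. What is particular to our argument is the relation just described, together with the use of the Galois conjugates of one fibre as interpolation points.

Our results fall short of the expected statement, which is that the exceptional primes have density zero for every non-CM curve. We do not prove this for any single curve, and we prove nothing about curves over $\Q$. Section~\ref{sec:remark} explains why the method stops where it does.

\subsection*{Notation and conventions}
We write $G_K$ for the absolute Galois group of $K$, $I_v$ for an inertia group at $v$, and $\epsbar$ for the mod $p$ cyclotomic character. Serre weights and Hodge--Tate weights are normalised as in \cite{DS}, and $\mathbf 1$ and $\St$ are the trivial and Steinberg weights. Euler's function is $\varphi$. The upper density of a set $S$ of primes equals $\limsup x^{-1}\sum_{p\le x,\,p\in S}\log p$, by the prime number theorem.

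Let $J$ be the antidiagonal matrix of size $2g$ with entry $1$ in the first $g$ rows and $-1$ in the others, and let $G=\Sp_{2g}$ be the group scheme over $\Z$ preserving $J$. Put
$$\cG=G\times\mathbb G_a,\qquad r=\dim\cG=2g^2+g+1.$$
Unless indicated by subscripts, implied constants depend only on the family and the choices made in \S\ref{subsec:review}. The same holds for $c_1,c_2,\dots$. In particular they do not depend on $N$ or $p$.

\section{Frobenius matrices in families}\label{sec:frob}

\subsection{Review of the Gauss--Manin $F$-crystal}\label{subsec:review}

\begin{defn}\label{defn:family}
A \emph{symplectic family} consists of a dense open $U\subseteq\mathbb G_{m,\Q}$, a smooth projective morphism $\pi:X\to U$ with geometrically connected fibres of odd dimension $m$, and an action on $X/U$ of a finite \'etale group scheme $H$ over $\Q$. We require that the local system $(R^m\pi_*\C)^H$ have rank $2g>0$, and that its monodromy be Zariski dense in the symplectic group of the cup product.
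\end{defn}

Fix such a family. Let $\cH$ be the $H$-invariant part of $H^m_{\mathrm{dR}}(X/U)$. Its Gauss--Manin connection $\nabla$ has regular singularities \cite{Katz}. Since $\Fil^i\cH$ and $\Fil^{m+1-i}\cH$ are orthogonal complements, after shrinking $U$ we can choose a basis $e_1,\dots,e_{2g}$ with Gram matrix $J$, and integers $0\le w_1\le\dots\le w_{2g}\le m$, such that $\Fil^i\cH$ is spanned by the $e_j$ with $w_j\ge i$. We have $w_j+w_{2g+1-j}=m$. Write
$$\nabla e_j=\sum_i e_iA_{ij}\,dt .$$
Then $A$ takes values in the Lie algebra of $G$, and $A_{ij}=0$ for $w_i<w_j-1$ by Griffiths transversality.

Shrinking $U$ again, we spread everything out over $R=\Z[t,1/Q]$, where $Q\in\Z[t]$ is divisible by $t$ and $U=\operatorname{Spec}(R\otimes\Q)$. We arrange that the Hodge cohomology is locally free, and that $QA$ has entries in $\Z[t]$. Let $n_0$ be the content of $Q$. We may assume that $n_0$ is divisible by the order of $H$ and by all primes up to $\max(m+1,2g)$.

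Let $p\nmid n_0$. Let $\widehat R$ be the $p$-adic completion of $R$, with the Frobenius lift $\sigma(t)=t^p$. Crystalline cohomology gives a horizontal $\sigma$-linear endomorphism $\phi$ of $\cH\otimes\widehat R$, which multiplies the pairing by $p^m$ and is divisible by $p^i$ on $\Fil^i$ (see \cite[\S\S7--8]{BO} and \cite[Thm.~6.2]{Faltings}). Its matrix $F$ therefore satisfies
\begin{equation}\label{eq:F}
F'+AF=pt^{p-1}F\,A(t^p),\qquad F^{\mathsf T}JF=p^mJ,
\end{equation}
and $F=\Phi\cdot\operatorname{diag}(p^{w_1},\dots,p^{w_{2g}})$ with $\Phi\in G(\widehat R)$.

\begin{defn}
We let $\Phi_p\in G(\F_p[t,1/Q])$ be the reduction of $\Phi$ modulo $p$.
\end{defn}

Define a matrix $\theta$ over $R$ by $\theta_{ij}=tA_{ij}$ if $w_i=w_j-1$, and $\theta_{ij}=0$ otherwise. It is strictly upper triangular. By \eqref{eq:F}, the $(i,j)$ entry of $\Phi^{-1}(\Phi'+A\Phi)$ is $p^{1+w_i-w_j}t^{p-1}A_{ij}(t^p)$. Hence
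\begin{equation}\label{eq:ode}
\Phi_p'+A\Phi_p=t^{-1}\,\Phi_p\,\theta(t^p).
\end{equation}

\subsection{The degree of $\Phi_p$}
The next lemma is of a standard type; see \cite{KT} for explicit bounds of this kind. We give a proof in order to make the uniformity in $p$ clear.

\begin{lem}\label{lem:degree}
There are integers $c_1,c_2$ such that, for all large $p$, the entries of $Q^{c_1p}\Phi_p$ are polynomials of degree at most $c_2p$.
\end{lem}

\begin{proof}
Fix one of the finitely many points $s\in\mathbb P^1(\Qbar)\smallsetminus U$. It suffices to show that $\Phi_p$ has a pole of order $O(p)$ at each reduction of $s$.

By semistable reduction \cite{KKMS}, there is $e\ge1$ such that $X$ has a projective semistable model near $z=0$ after the substitution $t=s+z^e$ (or $t=z^{-e}$ if $s=\infty$). Spread this model out over a ring of $S$-integers. Let $W$ be the completion of that ring at a prime above a large $p$; it is unramified over $\Z_p$. The logarithmic de Rham cohomology of the model in degree $m$ gives a free $W[[z]]$-module $\cH_0$, stable under the operators $z^j\nabla_{d/dz}^j$. By logarithmic crystalline cohomology \cite[\S6]{Kato}, it is also stable under the Frobenius $\phi_0$ attached to the lift $z\mapsto z^p$.

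Let $\cO$ be the $p$-adic completion of $W[[z]][1/z]$. The lift $\sigma$ extends to $\cO$ by $\sigma(z)=z^p(1+h)$. Here $h=0$ if $s=\infty$, and otherwise $h\in p\cO$ is determined by
$$(1+h)^e=z^{-ep}\bigl((s+z^e)^p-\sigma(s)\bigr)\in1+pz^{-ep}W[z].$$
Consider the ring $B=W[[z]][pz^{-ep}]+p^{m+1}\cO$. It contains $h$, $(1+h)^{-1}$ and $\sigma(W[[z]])$. The two Frobenius maps are related by Taylor's formula
$$\phi(y)=\sum_{j\ge0}\frac{h^j}{j!}\,\phi_0\bigl(z^j\nabla^j_{d/dz}y\bigr).$$
The terms with $j>m$ are divisible by $p^{m+1}$, since $p\ge m+2$. Thus $\phi(\cH_0)\subseteq B\cH_0$.

Complete $e_1,\dots,e_{2g}$ to a basis of the whole cohomology over $\Q(t)$. The matrix comparing it with a basis of $\cH_0$, and the inverse of this matrix, have entries in $z^{-c}W[[z]]$, with $c$ independent of $p$. So the entries of $F$ lie in
$$z^{-c-cp}B\subseteq z^{-c-cp-emp}\,W[[z]]+p^{m+1}\cO .$$
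We obtain $\Phi$ by dividing the columns of $F$ by at most $p^m$, and the bound on $\Phi_p$ follows.
\end{proof}

\subsection{Formal solutions}
For $a\in U(\Qbar)$ put $u=t-a$. Let $Y_a\in G(\Qbar[[u]])$ be the solution of $Y'=YA$ with constant term $1$, and let
$$\Lambda_a=\log(1+u/a)\in\Qbar[[u]].$$
Define matrices $A_j$ over $\Z[t]$ by $A_0=1$ and
\begin{equation}\label{eq:rec}
A_{j+1}=QA_j'-jQ'A_j+(QA)A_j .
\end{equation}
Then $Y_a$ is the specialisation at $t=a$ of $\mathcal Y(t,u)=\sum_jA_j(t)u^j/(j!\,Q(t)^j)$.

\begin{lem}\label{lem:size}
Let $q_n=n_0^n\operatorname{lcm}(1,\dots,n)^{2m}$, so that $\log q_n=O(n)$.
\begin{enumerate}
\item For $j\le n$, the matrix $q_nA_j/j!$ has entries in $\Z[t]$.
\item The entries of $A_j/j!$ are bounded by $c_3^j$ on the circle $|t|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rec} we have $\deg A_j=O(j)$. Hence passing from $A_j$ to $A_{j+1}$ multiplies the sum of the absolute values of all coefficients by $O(j+1)$. This gives (2).

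For (1), integrality at $p$ is clear if $p\mid n_0$ or $p>n$. At the other primes we use Dwork's trick. We have
$$\mathcal Y(t,u)\,F(t+u)=F(t)\,\mathcal Y\bigl(t^p,(t+u)^p-t^p\bigr),$$
because by \eqref{eq:F} both sides solve the same linear differential equation in $u$ and agree at $u=0$. The matrices $F$ and $p^mF^{-1}$ are integral. Iterating $i$ times, we see that $p^{mi}\mathcal Y(t,u)$ is a product of integral matrices with $\mathcal Y(t^{p^i},y)$, where $y=(t+u)^{p^i}-t^{p^i}$. Modulo $u^{p^i}$ the element $y$ is divisible by $p$, so each $y^j/j!$ is integral. Thus $p^{mi}A_j/j!$ is $p$-integral for $j<p^i$. Take $i=\lfloor\log_pn\rfloor+1\le2\lfloor\log_pn\rfloor$.
\end{proof}

If $p\nmid n_0$ and $a\in\Fpbar$ satisfies $Q(a)\ne0$, the same formulas define $Y_a$ and $\Lambda_a$ modulo $u^p$. The following identity links these series to $\Phi_p$.

\begin{prop}\label{prop:transport}
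With $t=a+u$, we have
$$Y_a\,\Phi_p(t)\exp\bigl(-\Lambda_a\,\theta(t^p)\bigr)\equiv\Phi_p(a)\pmod{u^p}.$$
\end{prop}

\begin{proof}
The exponential is defined since $\theta^{2g}=0$ and $p>2g$. The matrix $\theta(t^p)$ has derivative zero. Modulo $u^{p-1}$ we have $Y_a'=Y_aA$ and $\Lambda_a'=1/t$. So by \eqref{eq:ode} the derivative of the left side vanishes modulo $u^{p-1}$. The left side is therefore congruent to its constant term modulo $u^p$.
\end{proof}

\section{An interpolation determinant}\label{sec:det}

In this section we fix integers $N,D\ge1$ with $Q(\zeta_N)\ne0$. Let $\Sigma$ be the set of primitive $N$th roots of unity in $\C$, and put $d=|\Sigma|=\varphi(N)$.

\subsection{A zero estimate}
Write $Y=(Y_{ij})$ and $\Lambda$ for the coordinates on $\cG$. For a field $\kappa$, let $V_D(\kappa)$ be the image in the integral domain $\kappa[\cG]$ of the polynomials of total degree at most $D$. Put $M=M(D)=\dim V_D(\Q)$. For large $D$ this is a polynomial in $D$ of degree $r$. Hence
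\begin{equation}\label{eq:hilbert}
M(D)=O(D^r),\qquad M(D-j)\ge\bigl(1-O(j/D)\bigr)M(D)\quad(0\le j\le D).
\end{equation}

Choose monomials $\mu_1,\dots,\mu_M$ forming a basis of $V_D(\Q)$. They also form a basis of $V_D(\Fpbar)$ when $p$ is large in terms of $D$. Indeed they still span, and their independence is witnessed by an invertible matrix of values at $M$ algebraic points of $\cG$. In the same way $\dim V_j(\Fpbar)=M(j)$ for all $j\le D$ and large $p$.

For $f\in\C[t]\otimes\C[\cG]$ and $\zeta\in\Sigma$, put $f_\zeta=f(\zeta+u,Y_\zeta,\Lambda_\zeta)\in\C[[u]]$. The next lemma is the usual Wronskian argument for Fuchsian equations.

\begin{lem}\label{lem:zero}
There is a constant $C_0=C_0(N,D)$ such that, for every $\ell\ge1$, every nonzero $f\in\C[t]\otimes V_D(\C)$ of degree less than $\ell$ in $t$ satisfies
$$\sum_{\zeta\in\Sigma}\ord_uf_\zeta<M\ell+C_0 .$$
\end{lem}

\begin{proof}
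On the universal cover $\widetilde U$ of $U(\C)$, fix a $G(\C)$-valued solution of $Y'=YA$ and a branch of $\log t$. Together they give a map $\gamma:\widetilde U\to\cG(\C)$. Deck transformations multiply $\gamma$ on the left by elements of $\cG(\C)$. The Zariski closure of the group of these elements surjects onto $G$ by hypothesis, and onto $\mathbb G_a$. Its commutator subgroup is $G\times\{0\}$, so it is all of $\cG$.

It follows that the map $f\mapsto f(t,\gamma)$, from $\C[t]\otimes\C[\cG]$ to functions on $\widetilde U$, is injective. For if $f(t,\gamma)=0$, then $f(t,y\gamma)=0$ for every $y$ in the monodromy group, hence for every $y\in\cG(\C)$, and so $f=0$.

Now let $f$ be as in the statement, and let $S$ be the span of the functions $f(t,y\gamma)$ for $y\in\cG(\C)$. These depend on $y$ through polynomials of degree at most $D$, so $\dim S\le M$. By the injectivity just proved, monodromy acts on $S$ through an algebraic representation of $\cG$. Its determinant is trivial because $\cG$ has no nontrivial characters. The Wronskian $w$ of a basis of $S$ is therefore a nonzero holomorphic function on $U(\C)$.

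Since the singularities are regular, there is a constant $c$, depending on $D$ but not on $f$ or $\ell$, with the following property. On sectors, the elements of $S$ and their first $M$ derivatives grow at most like $|t-s|^{-c}$ at each finite point $s\notin U$, and at most like $|t|^{\ell+c}$ at infinity. Thus $w$ is rational and has at most $M\ell+O_D(1)$ poles, hence at most that many zeros.

Finally, each $f_\zeta$ is the germ of a nonzero element of $S$ at a point above $\zeta$. Including this element in a basis of $S$ gives $\ord_\zeta w\ge\ord_uf_\zeta-M$. Sum over $\zeta$.
\end{proof}

\subsection{Construction and size}
Let $n$ be large in terms of $N$ and $D$, and put $\ell=\lfloor(dn-C_0)/M\rfloor$. Then
\begin{equation}\label{eq:ell}
dn-O_{N,D}(1)\le M\ell\le dn .
\end{equation}
Let $T$ be the matrix with columns indexed by the elements $f=t^i\mu_h$ ($0\le i<\ell$, $1\le h\le M$), rows indexed by the pairs $(\zeta,j)$ ($\zeta\in\Sigma$, $0\le j<n$), and entries
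$$q_n^D\,Q(\zeta)^j\cdot\bigl(\text{coefficient of $u^j$ in }f_\zeta\bigr).$$
A nonzero vector in the kernel of $T$ would give $\sum_\zeta\ord_uf_\zeta\ge dn\ge M\ell+C_0$, contradicting Lemma~\ref{lem:zero}. So $T$ has a nonzero minor $\Delta_n$ of size $M\ell$. Fix one.

\begin{prop}\label{prop:upper}
We have $\Delta_n\in\Z[\zeta_N]$. As $n\to\infty$, every conjugate $\Delta_n'$ of $\Delta_n$ satisfies
$$\log|\Delta_n'|\le c_4\,dn^2(D+\log d)+o_{N,D}(n^2).$$
\end{prop}

\begin{proof}
Substitute $u=Q(\zeta)y$. The entries of $T$ become $q_n^D$ times the coefficients of $y^j$, and
$$t=\zeta+Q(\zeta)y,\qquad Y_\zeta=\sum_j\frac{A_j(\zeta)}{j!}y^j,\qquad \Lambda_\zeta=\log\bigl(1+\zeta^{-1}Q(\zeta)y\bigr).$$
Each $\mu_h$ has at most $D$ factors, so Lemma~\ref{lem:size}(1) shows that $T$ has entries in $\Z[\zeta_N]$.

Enlarge $c_3$ so that $c_3\ge1$ and $|Q|\le c_3$ on the unit circle. In every complex embedding, the series displayed above are majorised coefficientwise by $(1-c_3y)^{-1}$. Hence $f_\zeta$ is majorised by $(1-c_3y)^{-\ell-D}$. As $\ell\le dn$ and $D\le n$, each entry of $T$ has absolute value at most
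$$q_n^Dc_3^n\binom{\ell+D+n}{n}\le q_n^D(9c_3d)^n .$$
Expanding the determinant bounds $|\Delta_n'|$ by $(dn)!$ times the $dn$th power of this quantity.
\end{proof}

\subsection{Divisibility}
Let $k\ge1$ satisfy $2gk\le D$. Let $p>n$ be prime. Let $P\in\Fpbar[Y_{ij}]$ have degree at most $k$ and not vanish identically on $G$. Let $b$ be the number of primitive $N$th roots of unity $a\in\Fpbar$ with $P(\Phi_p(a))=0$.

\begin{prop}\label{prop:lower}
If $n$ is large in terms of $N$ and $D$, then $\Delta_n$ is divisible by $p^\nu$ for some integer $\nu\ge0$ with
$$\nu\ \ge\ bn-c_5k\Bigl(\frac{dn}{D}+Mp\Bigr)-O_{N,D}(1).$$
\end{prop}

\begin{proof}
As $p>n$ is large, it is prime to $n_0$, $N$ and $Q(\zeta_N)$. Fix a homomorphism $\Z[\zeta_N]\to\Fpbar$. It identifies $\Sigma$ with the set of primitive $N$th roots of unity in $\Fpbar$. The kernel of the reduction $\overline T$ of $T$ consists of the $f\in\Fpbar[t]\otimes V_D(\Fpbar)$ of degree less than $\ell$ in $t$ such that $f(a+u,Y_a,\Lambda_a)\equiv0\pmod{u^n}$ for all $a\in\Sigma$.

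Consider
$$\Pi=Q^{ckp}\cdot P\Bigl(Y\,\Phi_p(t)\exp\bigl(-\Lambda\,\theta(t^p)\bigr)\Bigr).$$
By Lemma~\ref{lem:degree}, for a suitable integer $c$ depending only on the family, $\Pi$ lies in $\Fpbar[t]\otimes V_{2gk}(\Fpbar)$ and has degree at most $c_6kp$ in $t$, with $c_6$ an integer. It is nonzero. Indeed, setting $\Lambda=0$ and $t=t_0$ with $Q(t_0)\neq0$ gives a nonzero multiple of the translate of $P$ by $\Phi_p(t_0)\in G(\Fpbar)$. By Proposition~\ref{prop:transport},
$$\Pi(a+u,Y_a,\Lambda_a)\equiv Q(a+u)^{ckp}\,P(\Phi_p(a))\pmod{u^p},$$
and this is zero for $b$ of the points $a\in\Sigma$.

Multiply $\Pi$ by the elements of $\Fpbar[t]\otimes V_{D-2gk}(\Fpbar)$ of degree less than $\ell-c_6kp$ in $t$. Since $\Fpbar[t]\otimes\Fpbar[\cG]$ is a domain, the products form a space of dimension at least $M(D-2gk)(\ell-c_6kp)$. This space is killed by the rows of $\overline T$ attached to the $b$ points, and there are $(d-b)n$ other rows. By \eqref{eq:hilbert} and \eqref{eq:ell},
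\begin{align*}
\dim\ker\overline T&\ge M(D-2gk)(\ell-c_6kp)-(d-b)n\\
&\ge bn-c_5k\Bigl(\frac{dn}D+Mp\Bigr)-O_{N,D}(1).
\end{align*}

The determinant of a square matrix over a discrete valuation ring has valuation at least the corank of its reduction. So this quantity bounds from below the valuation of $\Delta_n$ at every prime of $\Z[\zeta_N]$ above $p$. Since $p$ is unramified, the proposition follows.
\end{proof}

\section{Weights and Fontaine--Laffaille modules}\label{sec:weights}

\subsection{The representation of inertia}
Let $p\nmid n_0$, let $W=W(\Fpbar)$, and let $I$ be the absolute Galois group of $W[1/p]$. A \emph{Fontaine--Laffaille module} is a finite-dimensional $\Fpbar$-vector space $\cM$ with a decreasing filtration having jumps in $[0,p-2]$, and Frobenius-semilinear maps $\phi_i:\gr^i\cM\to\cM$ whose images span $\cM$. We use the following results.
\begin{itemize}
\item There is an exact, fully faithful, dimension-preserving functor $\mathbf T$ from these modules to $\F_p$-representations of $I$. It induces bijections on subobjects, and takes the object of rank one with jump $w$ to $\epsbar^{-w}$ \cite{FL}.
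\item Let $\mathfrak X/W$ be smooth and projective of dimension $m\le p-2$, with torsion-free Hodge cohomology. Then $\mathbf T$ takes $H^m_{\mathrm{dR}}(\mathfrak X/W)/p$, with $\phi_i=\phi/p^i$, to the degree $m$ \'etale cohomology of the geometric generic fibre with $\F_p$-coefficients, functorially in $\mathfrak X$ \cite{FM,Faltings}.
\end{itemize}

Let $a\in\Fpbar$ with $Q(a)\ne0$, and let $[a]\in W$ be its Teichm\"uller lift. Write $\rhobar_a$ for the representation of $I$ on the $H$-invariant degree $m$ \'etale cohomology of the fibre at $[a]$, with $\F_p$-coefficients. The map $\widehat R\to W$ sending $t$ to $[a]$ commutes with Frobenius. Therefore $\rhobar_a=\mathbf T(\cM_a)$, where $\cM_a$ has the filtered basis $e_1,\dots,e_{2g}$, and $v_j=\phi_{w_j}(e_j)$ is the $j$th column of $\Phi_p(a)$.

For a nonempty $S\subseteq\{1,\dots,2g\}$, let $P_S(Y)$ be the minor of $Y$ formed from the first $|S|$ rows and the columns in $S$. Put $P_0=\prod_SP_S$.

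\begin{lem}\label{lem:minors}
The polynomial $P_0$ does not vanish identically on $G_\Q$.
\end{lem}

\begin{proof}
The matrix with superdiagonal $(1,\dots,1,-1,\dots,-1)$, where $1$ occurs $g$ times, and zeros elsewhere, lies in the Lie algebra of $G$. Up to nonzero row and column factors, the $(i,j)$ entry of its exponential is $\binom{j-1}{i-1}$. This is a polynomial of degree $i-1$ in $j$. So at this point of $G$, each $P_S$ is a nonzero multiple of a Vandermonde determinant.
\end{proof}

\begin{prop}\label{prop:FL}
Suppose that $P_0(\Phi_p(a))\ne0$.
\begin{enumerate}
\item If the $w_j$ are distinct, then $\rhobar_a$ is maximally non-split, with successive factors $\epsbar^{-w_1},\dots,\epsbar^{-w_{2g}}$.
\item If $m=1$ and $H$ is trivial, then the Jacobian of the fibre at $[a]$ has ordinary reduction, and has no point of order $p$ over $W[1/p]$.
\end{enumerate}
\end{prop}

\begin{proof}
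(1) Let $\cM'\subseteq\cM_a$ be a subobject of dimension $s\ge1$, and let $S=\{j:\gr^{w_j}\cM'\ne0\}$. Then $|S|=s$, and $\cM'$ is spanned by the $v_j$ with $j\in S$. As $P_S(\Phi_p(a))\neq0$, the map $\cM'\to\cM_a/\Fil^{w_s+1}\cM_a$ is an isomorphism. Hence $S=\{1,\dots,s\}$. Conversely, the span of $v_1,\dots,v_s$ has jumps $w_1,\dots,w_s$ for the same reason, and so is a subobject. Now apply $\mathbf T$.

(2) The upper left $g\times g$ block of $\Phi_p(a)$ is the Hasse--Witt matrix, and it is invertible. A point of order $p$ would give a copy of $\epsbar^{-1}$ in $\rhobar_a$, hence a line in $\Fil^1\cM_a$ stable under $\phi_1$. This is impossible because the upper right block is invertible.
\end{proof}

\subsection{Serre weights}
Let $L/\Q_p$ be unramified of degree $f$, with $p\ge5$. For a reducible $\rhobar:G_L\to\GL_2(\Fpbar)$, let $W_\expl(\rhobar)$ be the set of weights $\mu$ such that $\rhobar$ has a reducible crystalline lift whose Hodge type lifts $\mu$ \cite[Def.~3.3]{DS}.

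Suppose that $\rhobar$ is an extension, with class $c$, of an unramified character by an unramified twist of $\epsbar$. Suppose also that $\mathbf 1\in W_\expl(\rhobar)$. In this case \cite[Prop.~3.8, Thms.~3.12, 4.7, 4.9]{DS} give the following description. The set $W_\expl(\rhobar^{\mathrm{ss}})$ is partitioned into subsets $W'_\alpha$, indexed by $\alpha\in\{0,1\}^f$. We have $W'_0=\{\mathbf 1,\St\}$. For $\alpha\ne0$, the set $W'_\alpha$ consists of the unique element of $W_\expl(\rhobar^{\mathrm{ss}})$ occurring in the principal series induced from $\prod\omega_i^{\alpha_i}\otimes\prod\omega_i^{-\alpha_i}$, where the $\omega_i$ are the fundamental characters. Moreover:
\begin{itemize}
\item $W_\expl(\rhobar)=\coprod_{\alpha\le\beta}W'_\alpha$ for some $\beta\in\{0,1\}^f$;
\item $\alpha\le\beta$ if and only if $c$ lies in a certain subspace of dimension $\sum_i(1-\alpha_i)$.
\end{itemize}

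\begin{prop}\label{prop:weights}
Let $E/L$ be an elliptic curve with good ordinary reduction, and let $\rhobar=E[p]\otimes\Fpbar$. If $\rhobar$ is non-split then $W_\expl(\rhobar)=\{\mathbf 1,\St\}$. Otherwise $|W_\expl(\rhobar)|=2^f+1$.
\end{prop}

\begin{proof}
The Tate module of $E$ shows that $\mathbf 1\in W_\expl(\rhobar)$, so the description above applies. The split case is then immediate.

Let $\tau\in G_{\Q_p}$ induce Frobenius on $\Fpbar$. Applying $\tau$ to the coefficients of a reducible crystalline lift of weight $\mu$ gives one of weight $\tau\mu$. Its reduction is again $\rhobar$, because $\rhobar$ is defined over $\F_p$. So $W_\expl(\rhobar)$ is stable under $\tau$. Since $\tau$ permutes the sets $W'_\alpha$ by shifting $\alpha$ cyclically, $\beta$ is $(0,\dots,0)$ or $(1,\dots,1)$. In the second case $c=0$.
\end{proof}

\section{The main results}\label{sec:main}

\subsection{The statements}
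We keep the symplectic family of \S\ref{subsec:review}, and put
$$\delta=\frac1{r+3}=\frac1{2g^2+g+4},\qquad \delta'=\frac1{4g^2+2g+9}<\frac\delta2 .$$
Throughout, $N$ satisfies $Q(\zeta_N)\ne0$, and sums over $p$ omit the finitely many primes that are not coprime to $NQ(\zeta_N)$. The precise form of Theorem~\ref{ithm:general} is the following.

\begin{thm}\label{thm:main}
Let $k\ge1$. For each $p$, let $P_p\in\Fpbar[Y_{ij}]$ have degree at most $k$ and not vanish identically on $G$. Let $b_p$ be the number of primitive $N$th roots of unity $a\in\Fpbar$ with $P_p(\Phi_p(a))=0$. Then
$$\limsup_{x\to\infty}\frac1x\sum_{p\le x}\frac{b_p}{\varphi(N)}\log p=O\bigl(k\,\varphi(N)^{-\delta}\bigr).$$
\end{thm}

When $N$ is prime, most $p$ have few places above them in $\Q(\zeta_N)$. This allows us to treat all those places at once.

\begin{cor}\label{cor:all}
Let $P\in\Z[Y_{ij}]$ not vanish identically on $G_\Q$, and let $N$ be prime. The set of $p$ such that $P(\Phi_p(a))=0$ for some primitive $N$th root of unity $a\in\Fpbar$ has upper density $O_P(N^{-\delta'})$.
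\end{cor}

\begin{thm}\label{thm:galois}
Let $N$ be prime, and let $X_N$ be the fibre of $X$ at $\zeta_N$. For all $p$ outside a set of upper density $O(N^{-\delta'})$, the following hold at every place $v\mid p$ of $\Q(\zeta_N)$.
\begin{enumerate}
\item If the $w_j$ are distinct, then $H^m_{\text{\rm\'et}}(X_{N,\Qbar},\F_p)^H$ is a maximally non-split representation of $I_v$, with successive factors $\epsbar^{-w_1},\dots,\epsbar^{-w_{2g}}$.
\item If $m=1$ and $H$ is trivial, then the Jacobian of $X_N$ is ordinary at $v$, and has no point of order $p$ over any unramified extension of $\Q(\zeta_N)_v$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (2) applies in every genus. For instance one may take the family $y^2=h(x)(x-t)$ with $h\in\Q[x]$ squarefree of degree $2g$, whose monodromy is Zariski dense \cite[Ch.~10]{KS}.
\end{rem}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
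Put $d=\varphi(N)$ and $D=\lfloor d^{\delta}\rfloor$. If $D<2gk$ then $kd^{-\delta}\ge1/(2g)$, and the assertion is trivial. So assume $D\ge2gk$.

Let $x\to\infty$, with $N$ and $D$ fixed, and put $n=\lfloor x/D^2\rfloor$. For $n<p\le x$, let $\nu_p$ be the exponent given by Proposition~\ref{prop:lower} for the polynomial $P_p$. The nonzero algebraic integer $\Delta_n$ is divisible by $\prod p^{\nu_p}$. Some conjugate of $\Delta_n$ is therefore at least this large in absolute value, and Proposition~\ref{prop:upper} gives
$$\sum_{n<p\le x}\Bigl(b_pn-c_5k\Bigl(\frac{dn}D+Mx\Bigr)-O_{N,D}(1)\Bigr)\log p\ \le\ c_4\,dn^2(D+\log d)+o(n^2).$$
Divide by $dnx$, and use $\sum_{p\le x}\log p\sim x$ and $x/n\to D^2$. Since $b_p\le d$, the primes $p\le n$ contribute at most $D^{-2}+o(1)$ to the average we are estimating. We obtain
$$\limsup_{x\to\infty}\frac1x\sum_{p\le x}\frac{b_p}d\log p\ \le\ \frac1{D^2}+c_5k\Bigl(\frac1D+\frac{MD^2}d\Bigr)+c_4\frac{D+\log d}{D^2}.$$
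By \eqref{eq:hilbert} we have $MD^2=O(D^{r+2})$, while $d\ge D^{r+3}$ and $\log d=O(D)$. So the right side is $O(k/D)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For all large $p$, the reduction of $P$ does not vanish identically on $G$. We may therefore apply Theorem~\ref{thm:main} with $P_p=P$ for these $p$.

Let $d=N-1$, and let $i_p$ be the index of the subgroup generated by $p$ in the cyclic group $(\Z/N)^\times$. By Dirichlet's theorem, the primes with $i_p>d^{\delta/2}$ have density
$$\sum_{i\mid d,\ i>d^{\delta/2}}\frac{\varphi(d/i)}d\le\tau(d)\,d^{-\delta/2},$$
where $\tau(d)$ is the number of divisors of $d$.

Now suppose that $i_p\le d^{\delta/2}$ and $b_p>0$. The function $P(\Phi_p(t))$ has coefficients in $\F_p$, so its set of zeros is stable under $a\mapsto a^p$. Hence $b_p/d\ge1/i_p\ge d^{-\delta/2}$. By Theorem~\ref{thm:main}, such primes have upper density $O_P(d^{-\delta/2})$. Since $\tau(d)=O_\varepsilon(d^\varepsilon)$ and $\delta'<\delta/2$, the corollary follows.
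\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
By Lemma~\ref{lem:minors}, Corollary~\ref{cor:all} applies to $P_0$. Let $p$ be large and outside the resulting exceptional set. A place $v\mid p$ is induced by an embedding $\Z[\zeta_N]\to W(\Fpbar)$. This embedding sends $\zeta_N$ to the Teichm\"uller lift of a primitive $N$th root of unity $a\in\Fpbar$, and identifies $I_v$ with $I$. Since $P_0(\Phi_p(a))\ne0$, Proposition~\ref{prop:FL} gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:dwork}]
Take the Dwork family with parameter $t$ in place of $\zeta_N$, and let $H$ be the group in the introduction. By \cite[\S1]{HSBT}, the invariant part of the middle cohomology has rank $2g$, has one-dimensional Hodge pieces in degrees $0,\dots,2g-1$, and has Zariski dense monodromy in $\Sp_{2g}$. Apply Theorem~\ref{thm:galois}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:elliptic}]
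Let $X$ be the pullback of $\cE$ along $s=t+t^{-1}$, over a suitable $U$. Its $j$-invariant is nonconstant, so its monodromy has finite index in $\SL_2(\Z)$. It is therefore a symplectic family with $m=g=1$ and $\delta'=1/15$. Its fibre at $\zeta_N$ is the base change of $E_N$ to $\Q(\zeta_N)$, an extension of $K=\Q(\zeta_N)^+$ that is unramified at the places above $p\ne N$.

By Theorem~\ref{thm:galois}, for $p$ outside a set of upper density $O(N^{-1/15})$ and all $v\mid p$, the curve $E_N$ is ordinary at $v$ and $\rhobar_{E_N,p}|_{I_v}$ is not semisimple. In particular the image of $I_v$ has order divisible by $p$, so the ramification is wild. Proposition~\ref{prop:weights} gives
$$W_\expl(\rhobar_{E_N,p}|_{G_{K_v}})=\{\mathbf 1,\St\}.$$

It remains to pass to modular weights. Every elliptic curve over a totally real abelian field unramified at $3$, $5$ and $7$ is modular \cite{Yoshikawa}, so $E_N$ is modular for $N>7$. For large $N$ we have found infinitely many $p$ dividing the order of the image of $\rhobar_{E_N,p}$, so $E_N$ does not have complex multiplication. Hence $\rhobar_{E_N,p}$ is surjective for all large $p$ \cite{SerreOpen}, and its restriction to $G_{K(\zeta_p)}$ is absolutely irreducible. For a modular representation with this property, with $p>5$ and $K_v/\Q_p$ unramified, we have $W^v_{\mathrm{mod}}=W_\expl$ by \cite{GLS,GK}; see \cite[Thm.~4.4(3)]{DS}. This completes the proof.
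\end{proof}

\section{A remark on the exceptional set}\label{sec:remark}

The bound in Theorem~\ref{thm:main} cannot be replaced by zero, nor the exponent $\delta$ by any number greater than $1$. To see this, choose for each $p$ a primitive $N$th root of unity $a_p\in\Fpbar$, and put
$$P_p=Y_{11}-\Phi_p(a_p)_{11}.$$
Then $k=1$ and $b_p\ge1$ for all $p$, so the average in the theorem is at least $1/\varphi(N)$.

Our determinant uses only the degree of the condition imposed on $\Phi_p$. It cannot distinguish the splitting of $E[p]$ from this artificial condition. A proof that the exceptional primes of one curve have density zero would have to use the fact that the splitting condition is the same for all $p$.

For a similar reason, our theorems give no information on the Dirichlet density of the exceptional places of $\Q(\zeta_N)^+$. That density sees only the primes $p\equiv\pm1\pmod N$. These have density $2/(N-1)$, which is smaller than our error term.

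\end{document}
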